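\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Kat}{Kat\v etov}
\newcommand{\Rai}{Ra\u\i kov}

\begin{document}

\title{Urysohn-like and Gurarij-like spaces with prescribed isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 54E35, 46B04; Secondary 03C50, 46B26, 54H11}

\begin{abstract}
The Urysohn space and the Gurarij space are the only separable spaces with their respective extension properties, and both are highly homogeneous. We show that in uncountable density these properties put no restriction on the isometry group.

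For every uncountable cardinal $\kappa$, every complete metric space $M$ of density at most $\kappa$ and every closed group $G$ of isometries of $M$, we extend $M$ to a Urysohn-like space of density $\kappa$ whose isometry group is exactly $G$. We prove the same for real Banach spaces and Gurarij-like spaces, under the necessary condition $-\id\in G$. The rigid case with $\kappa=\aleph_1$ proves a conjecture of Greb\'ik and answers his question on rigid Gurarij-like spaces.
\end{abstract}

\maketitle

\section{Introduction}

A complete metric space $X$ is called \emph{Urysohn-like} if for all finite metric spaces $F\subseteq F'$, each isometric embedding of $F$ into $X$ extends to an isometric embedding of $F'$. A Banach space $X$ is called \emph{Gurarij-like} if for all finite-dimensional spaces $F\subseteq F'$ and all $\eps>0$, each linear isometric embedding of $F$ into $X$ extends to an operator $e\colon F'\to X$ with $(1-\eps)\|y\|\le\|ey\|\le(1+\eps)\|y\|$ for $y\in F'$. The only separable examples are the Urysohn space $\mathbb U$ and, by Lusky's theorem \cite{Lus}, the Gurarij space $\mathbb G$. We write $\Iso(X)$ for the group of surjective isometries of $X$, with the topology of pointwise convergence. Banach spaces are real, and their isometries are assumed to be linear. A metric space is \emph{rigid} if $\Iso(X)=\{\id\}$, and a Banach space is \emph{rigid} if $\Iso(X)=\{\id,-\id\}$.

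Greb\'ik \cite{Gre} constructed a rigid Urysohn-like space of density $\aleph_1$; an earlier example of Bielas \cite{Bie} has density above the continuum. He conjectured that every metric space of density $\aleph_1$ embeds into such a space \cite[Conjecture~5.1]{Gre}. He also asked whether there is a rigid Gurarij-like space, and whether $\mathbb G$ embeds into itself so that only $\pm\id$ extend from the smaller copy to the larger one \cite[Question~5.2]{Gre}.

We prove the conjecture and answer both questions affirmatively, in ZFC. More generally, let $\kappa$ be any uncountable cardinal, let $M$ be a complete metric space of density at most $\kappa$, and let $G$ be a closed subgroup of $\Iso(M)$. Theorem~\ref{thm:U} gives a Urysohn-like space $X\supseteq M$ of density $\kappa$ such that restriction to $M$ is an isomorphism of topological groups from $\Iso(X)$ onto $G$. Theorem~\ref{thm:G} is the same statement for Banach spaces and Gurarij-like spaces, with $-\id\in G$. All the hypotheses on $\kappa$ and $G$ are necessary. It follows that the isometry groups of Urysohn-like spaces of density $\kappa$ are exactly the \Rai\ complete groups of weight at most $\kappa$. Those of Gurarij-like spaces are exactly the groups in this class that have a central involution. The self-embedding of $\mathbb G$ is obtained in Theorem~\ref{thm:emb}.

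Without the extension property, groups were realized as full isometry groups of complete metric spaces by Gao and Kechris \cite{GK} in the Polish case and by Niemiec \cite{Nie} in general. Niemiec also realized every \Rai\ complete group as the stabilizer of a vector in a Banach space, and Melleray \cite{Mel} realized every Polish group as the stabilizer of a closed subset of $\mathbb U$. For full isometry groups of Banach spaces see Stern \cite{Ste} and Ferenczi and Rosendal \cite{FR}. For spaces with the extension property, the constructions of \Kat\ \cite{Kat}, Uspenskij \cite{Usp} and Ben Yaacov \cite{BY} make a given group a \emph{subgroup} of the isometry group, and Garbuli\'nska and Kubi\'s \cite{GaKu} embed every Banach space into a Gurarij-like space of the same density. Forcing has been used to produce non-separable Gurarij-like spaces \cite{LT} and rigid uncountable analogues of Fra\"\i ss\'e limits \cite{Kos}.

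As in \cite{Gre}, we plant points that every isometry must respect and then fill in the space. The difficulty is that the given space $M$ may already contain copies of any configuration we plant. We therefore mark points by a property that refers to the whole final space, and destroy this property at all other points. In Section~\ref{sec:U} the marked points are centres of uncountable stars. In Section~\ref{sec:G} they are functionals lying in certain faces of the dual ball. Both constructions take only $\omega$ steps.

\section{\Kat\ chains and group actions}

Throughout, $\kappa$ is an infinite cardinal and topological groups are Hausdorff. A group is \emph{\Rai\ complete} if its two-sided uniformity is complete. Such a group is closed in every topological group containing it. If $X$ is a complete metric space or a Banach space of density at most $\kappa$, then $\Iso(X)$ is \Rai\ complete and has weight at most $\kappa$. See \cite{AT,Nie} for these standard facts.

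By a \emph{$G$-space} we mean a nonempty metric space of density at most $\kappa$ on which the topological group $G$ acts by isometries, with continuous orbit maps. Inclusions of $G$-spaces are assumed to be equivariant. The completion of the union of a countable chain of $G$-spaces is a $G$-space.

A function $f\colon Y\to\R$ is a \emph{\Kat\ function} if $|f(a)-f(b)|\le d(a,b)\le f(a)+f(b)$ for all $a,b\in Y$. These functions form a metric space under the supremum distance. We identify $y\in Y$ with $d(y,\cdot)$, so that $d(f,y)=f(y)$. Let $K(Y)$ be the subspace of \emph{finitely supported} \Kat\ functions, that is, those of the form
\begin{equation}\label{eq:fs}
f=\min_{i\le n}\bigl(c_i+d(y_i,\cdot)\bigr).
\end{equation}
A \Kat\ function $f$ on a finite set $\{y_1,\dots,y_n\}$ extends to every larger space by this formula, with $c_i=f(y_i)$. If $Y$ is a $G$-space, then so is $K(Y)$, with $gf=f\circ g^{-1}$ (cf.\ \cite{Kat,Usp}). Moreover, $K(Y)$ is connected. Indeed, given $f,f'\in K(Y)$ and $c=d(f,f')$, the paths $f+s$ and $\min(f+c+s,f'+c)$, $s\ge0$, join $f$ to $f+c$ and $\min(f,f')+c$ to $f'+c$, and the same holds with $f$ and $f'$ interchanged.

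\begin{definition}
A chain $X_0\subseteq X_1\subseteq\cdots$ of $G$-spaces is a \emph{\Kat\ chain} if for each $f\in K(X_m)$ there is $x\in X_{m+1}$ such that $d(x,\cdot)=f$ on $X_m$. Its \emph{limit} is the completion of its union.
\end{definition}

The next lemma is classical. We include the argument because our spaces are not separable.

\begin{lemma}\label{lem:chain}
The limit $X$ of a \Kat\ chain is Urysohn-like.
\end{lemma}
\begin{proof}
It suffices to realize each \Kat\ function $f$ on a finite set $F\subseteq X$. Extend $f$ to $X$ and realize its restriction to a finite subset of some $X_m$ close to $F$. This realizes $f$ with arbitrarily small error. If $z$ realizes $f$ on $F$ with maximal error $\delta>0$, then $z\mapsto\delta$ extends $f|_F$ to a \Kat\ function on $F\cup\{z\}$. Hence some $z'$ with $d(z,z')\le 2\delta$ realizes $f$ on $F$ with error at most $\delta/2$. Iterating gives a Cauchy sequence whose limit realizes $f$.
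\end{proof}

Coding a tuple by one \Kat\ function, as in the next proof, is a device from \cite{GK,Mel}.

\begin{lemma}\label{lem:orbits}
Let $X$ be the limit of a \Kat\ chain and let $T\in\Iso(X)$ satisfy $Tx\in\overline{Gx}$ for all $x\in X$. Then $T$ is a pointwise limit of a net in $G$.
\end{lemma}
\begin{proof}
Let $y_1,\dots,y_n\in X_m$ be distinct. Choose $c_1<\dots<c_n$ larger than the diameter of this set, with $c_i-c_j<d(y_i,y_j)$ for $j<i$. Let $x$ realize the function $f$ from \eqref{eq:fs} on $X_m$, hence on $\overline{X_m}$. Choose $g_k\in G$ with $g_kx\to Tx$, and put $U_k=g_k^{-1}T$. Then $U_kx\to x$ and $U_k$ maps $\overline{X_m}$ into itself, so $f(U_ky_i)\to f(y_i)=c_i$.

We show by induction on $i$ that $U_ky_i\to y_i$. For $j<i$ the inductive hypothesis gives $c_j+d(y_j,U_ky_i)\to c_j+d(y_j,y_i)>c_i$. For $j>i$ we have $c_j>c_i$. So the minimum defining $f(U_ky_i)$ is eventually attained at the index $i$, and $d(y_i,U_ky_i)\to0$. Thus $g_ky_i\to Ty_i$ for all $i$, and the lemma follows since $\bigcup_mX_m$ is dense.
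\end{proof}

To pass from groups of isometries to abstract topological groups we use a variant of Teleman's representation by translations. An \emph{involution} in a group is an element of order two.

\begin{lemma}\label{lem:rep}
Let $G$ be a \Rai\ complete group of weight at most $\kappa$, and let $E_0\ne0$ be a Banach space of density at most $\kappa$. Then $G$ is isomorphic to a closed subgroup of $\Iso(E)$ for some Banach space $E\supseteq E_0$ of density at most $\kappa$. Any given central involution $\tau\in G$ can be made to correspond to $-\id$.
\end{lemma}
\begin{proof}
Choose continuous right-invariant pseudometrics $\rho_\alpha$, $\alpha<\kappa$, whose open unit balls $V_\alpha$ around $1$ form a base at $1$. Put $b_\alpha=(1-\rho_\alpha(1,\cdot))^+$. If $\tau$ is given, arrange that $V_\alpha\cap\tau V_\alpha=\emptyset$ and put $\psi_\alpha(s)=b_\alpha(s)-b_\alpha(\tau s)$. Otherwise put $\psi_\alpha=b_\alpha$. Let $G$ act on bounded functions by $(g\psi)(s)=\psi(g^{-1}s)$, and let $E\subseteq\ell_\infty(G,E_0)$ be the closed span of the functions $(g\psi_\alpha)a$, where $g\in G$, $\alpha<\kappa$, $a\in E_0$.

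Since $\|g\psi_\alpha-\psi_\alpha\|\le2\rho_\alpha(g^{-1},1)$, the orbit maps are continuous and $E$ has density at most $\kappa$. It contains the copy $\psi_0E_0$ of $E_0$, and $\tau$, if given, acts as $-\id$. If $\|g\psi_\alpha-\psi_\alpha\|<1$, then evaluating at $g$ gives $\psi_\alpha(g)>0$, so $g\in V_\alpha$. Hence $G\to\Iso(E)$ is a topological embedding. Its range is closed by \Rai\ completeness.
\end{proof}

\section{The Urysohn space}\label{sec:U}

In this section $\kappa$ is uncountable. Limits over $\xi<\omega_1$ are taken along the filter of \emph{cofinite} sets, and products carry the sum metric.

\begin{definition}
A family $(a_\xi)_{\xi<\omega_1}$ in a metric space $Y$ is a \emph{star} at $p\in Y$ if
$$\lim_\xi d(y,a_\xi)=d(y,p)+1\qquad\text{for every }y\in Y.$$
A point at which there is a star is called a \emph{hub} of $Y$.
\end{definition}

The following is immediate from the definition and \eqref{eq:fs}.

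\begin{observation}\label{obs:star}
A star in $Y$ remains a star in $K(Y)$, in the completion of $Y$, and in any product $Y\times V$, where $Y$ is identified with $Y\times\{v\}$ for some $v\in V$.
\end{observation}

We need some discrete rigid spaces. For $m<\omega$ choose distinct numbers $r_1,\dots,r_4$ in the interval $(4+2^{-m-1},4+2^{-m})$, and let $\Gamma_m=\kappa\times\{0,1\}$ with the following metric. Distinct points of $\kappa\times\{0\}$ are at distance $r_1$, and those of $\kappa\times\{1\}$ at distance $r_2$. The distance from $(\alpha,0)$ to $(\beta,1)$ is $r_3$ if $\alpha<\beta$, and $r_4$ otherwise. An isometry preserves both halves, and on each half it preserves the well-ordering, which can be read off from the distance $r_3$. So $\Gamma_m$ is rigid. Enlarge $\Gamma_m$ to a space $V_m$ by adding a point $o$ at distance $4$ from all points of $\Gamma_m$, and then attaching to each $\gamma\in\Gamma_m$ leaves $\ell_{\gamma,\xi}$, $\xi<\omega_1$, by edges of length $1$. Thus $d(\ell_{\gamma,\xi},v)=1+d(\gamma,v)$ for all $v\ne\ell_{\gamma,\xi}$. Fix a point $\gamma_m\in\Gamma_m$.

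Now let $M$ be a nonempty complete metric space of density at most $\kappa$, and let $G$ be a closed subgroup of $\Iso(M)$. We define $G$-spaces $X_m$ and invariant sets $W_m\subseteq X_{m+1}$, starting with $X_0=M$. Given $X_m$, define on it the functions
$$h_m=\min\bigl(1,\,d(\cdot,W_0\cup\dots\cup W_{m-1})\bigr),\qquad \phi^m_q=\max\bigl(1+h_m,\,d(q,\cdot)\bigr)\quad(q\in X_m),$$
where $h_0=1$. Each $\phi^m_q$ is $1$-Lipschitz and dominates $d(q,\cdot)$, so it is a \Kat\ function. The map $q\mapsto\phi^m_q$ is equivariant and $1$-Lipschitz. Therefore $X_m'=X_m\cup\{\phi_q^m:q\in X_m\}$ is a $G$-space. Put
$$Y_m=K(X_m'),\qquad X_{m+1}=Y_m\times[0,1]\times V_m.$$
Here $G$ acts on the first coordinate, and $y\in Y_m$ is identified with $(y,0,o)$. Choose a dense family $\{y_\gamma:\gamma\in\Gamma_m\setminus\{\gamma_m\}\}$ in $Y_m$, and let $W_m$ be the union of the sets
\begin{align*}
W_{m,\gamma_m}&=Y_m\times\{0\}\times\{\gamma_m\},\\
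W_{m,\gamma}&=\bigl((Y_m\times\{0\})\cup(Gy_\gamma\times[0,1])\bigr)\times\{\gamma\}\qquad(\gamma\in\Gamma_m\setminus\{\gamma_m\}).
\end{align*}
This defines a \Kat\ chain. Its limit $X$ has density exactly $\kappa$ and is Urysohn-like by Lemma~\ref{lem:chain}. Let $W=\bigcup_mW_m$.

\begin{lemma}\label{lem:hubs}
Every point of $W$ is a hub of $X$, and every hub of $X$ lies in $\overline W$.
\end{lemma}
\begin{proof}
Let $p=(y,t,\gamma)\in W_k$. The points $a_\xi=(y,t,\ell_{\gamma,\xi})$ form a star at $p$ in $X_{k+1}$, and each is at distance $1$ from $W$. Suppose they form a star in $X_m$, where $m>k$. Since $h_m(p)=0$ and $h_m(a_\xi)=1$, for $q\in X_m$ we have
$$\lim_\xi\phi^m_q(a_\xi)=\max\bigl(2,d(q,p)+1\bigr)=\phi^m_q(p)+1.$$
So they form a star in $X'_m$. By Observation~\ref{obs:star} and induction, they form a star in every later $X_m$ and in $X$.

Conversely, suppose that $(a_\xi)$ is a star in $X$ at a point $p\notin\overline W$. Put $\eps=\frac15\min(1,d(p,W))$. As $\omega_1$ is uncountable, there is $m$ such that infinitely many $a_\xi$ are within $\eps$ of points $a'_\xi\in X_m$, and $p$ is within $\eps$ of a point $q\in X_m$. For all but finitely many of these $\xi$ we have $d(q,a'_\xi)\le1+3\eps\le2$, hence $\phi^m_q(a'_\xi)\le2$ and $d(\phi^m_q,a_\xi)\le2+\eps$. On the other hand, $h_m(q)\ge4\eps$, so
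$$\lim_\xi d(\phi^m_q,a_\xi)=d(\phi^m_q,p)+1\ge\phi^m_q(q)-\eps+1\ge2+3\eps.$$
This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:fix}
If $T\in\Iso(X)$, then $Tx\in\overline{Gx}$ for every $x\in X$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:hubs}, $\overline W$ is the closure of the set of hubs, so $T\overline W=\overline W$. Each $W_{m,\gamma}$ is connected, because $Y_m$ is. The distance between $W_{m,\gamma}$ and $W_{k,\gamma'}$ is $d(\gamma,\gamma')$ if $k=m$, and is $4$ otherwise. Hence the sets $\overline{W_{m,\gamma}}$ are the connected components of $\overline W$, and $T$ permutes them preserving these distances. The spaces $\Gamma_m$ are rigid and their nonzero distances lie in disjoint intervals not containing $4$. So $T$ maps each component onto itself.

In particular, $T(y,0,\gamma_m)=(S_my,0,\gamma_m)$ for an isometry $S_m$ of $\overline{Y_m}$. Let $\gamma\in\Gamma_m\setminus\{\gamma_m\}$ and write $T(y_\gamma,1,\gamma)=(y',t,\gamma)$. Comparing distances to $\overline{W_{m,\gamma_m}}$ gives $t=1$, so $y'\in\overline{Gy_\gamma}$. Comparing the nearest points in that component gives $y'=S_my_\gamma$. By density, $S_my\in\overline{Gy}$ for every $y\in Y_m$.

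Let $x\in\bigcup_mX_m$ and $\eps>0$. Choose $m$ and $x'\in X_m$ such that $x\in X_m$ and $d(x',Tx)<\eps$. Then
$$d(x',S_mx)+4=d\bigl(x',T(x,0,\gamma_m)\bigr)<\eps+d\bigl(x,(x,0,\gamma_m)\bigr)=\eps+4.$$
Hence $d(Tx,Gx)<2\eps$. The general case follows by density.
\end{proof}

\begin{theorem}\label{thm:U}
Let $\kappa$ be uncountable, let $M$ be a nonempty complete metric space of density at most $\kappa$, and let $G$ be a closed subgroup of $\Iso(M)$. There is a Urysohn-like space $X\supseteq M$ of density $\kappa$ such that every isometry of $X$ maps $M$ onto itself, and restriction to $M$ is an isomorphism of topological groups from $\Iso(X)$ onto $G$.
\end{theorem}
\begin{proof}
Take $X$ as above. The action is a continuous homomorphism $G\to\Iso(X)$ extending the action on $M$, so it remains to prove that it is onto. Let $T\in\Iso(X)$. By Lemma~\ref{lem:fix}, both $T$ and $T^{-1}$ map the closed invariant set $M$ into itself. By Lemma~\ref{lem:orbits}, a net $(g_j)$ in $G$ converges to $T$ pointwise on $X$. Since $G$ is closed, $g=T|_M$ belongs to $G$, and $g_j\to g$ in $G$. By continuity of the action, $T=g$ on $X$.
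\end{proof}

\begin{corollary}\label{cor:U}
Let $\kappa$ be uncountable. A topological group is isomorphic to the isometry group of a Urysohn-like space of density $\kappa$ if and only if it is \Rai\ complete and has weight at most $\kappa$. The space can be chosen to contain any given metric space of density at most $\kappa$. In particular, every such metric space embeds into a rigid Urysohn-like space of density $\kappa$.
\end{corollary}
\begin{proof}
Necessity was recalled in Section~2. Conversely, let $M$ be the completion of the given metric space, and take $E$ from Lemma~\ref{lem:rep} with $E_0=\R$. The action on the second coordinate makes the group a closed subgroup of $\Iso(M\times E)$. Apply Theorem~\ref{thm:U}.
\end{proof}

\section{The Gurarij space}\label{sec:G}

Dual spaces carry the weak$^*$ topology, and $B_{X^*}$ is the closed dual ball. For a unit vector $x\in X$ let $F_x=\{f\in B_{X^*}:f(x)=1\}$. This is a compact face of $B_{X^*}$.

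A \emph{symmetric compactum} is a compact Hausdorff space $K$ with a continuous involution $k\mapsto-k$ that has exactly one fixed point, denoted by $0$. Let $C_\sigma(K)$ be the Banach space of odd continuous real functions on $K$. We identify the points of $K$ with the evaluation functionals, and use the following standard consequences of the Riesz and Tietze theorems. The extreme points of the dual ball are the nonzero points of $K$. Distinct points of $K$ are at norm distance $1$ or $2$. For a unit vector $x$, the face $F_x$ consists of the probability measures on $\{k:x(k)=1\}$.

We write $K\vee K'$ for the disjoint union of $K$ and $K'$ with their zeros identified. Thus $C_\sigma(K\vee K')=C_\sigma(K)\oplus_\infty C_\sigma(K')$. For a compact space $D$ we write $K[D]$ for $K\times D$ with $\{0\}\times D$ collapsed to a point and with the involution acting on the first coordinate.

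The separable case of the following criterion is well known; cf.\ \cite{LOS}.

\begin{lemma}\label{lem:crit}
Let $X\ne0$ be the closure of an increasing union of subspaces $X_m$, each isometric to a space $C_\sigma(\Omega_m)$. If $\ext B_{X^*}$ is dense in $B_{X^*}$, then $X$ is Gurarij-like.
\end{lemma}
\begin{proof}
Let $F\subseteq X$ and $F'\supseteq F$ be finite-dimensional, fix a projection $\Pi\colon F'\to F$, and let $\eps>0$. Let $\{v_1,\dots,v_n\}$ be $\eps$-dense in $B_{F'^*}$. Choose nonempty open sets $U_i\subseteq B_{X^*}$ such that the $2n$ sets $\pm U_i$ are pairwise disjoint and $\|f|_F-v_i|_F\|<\eps$ for $f\in U_i$. Each $U_i$ contains an extreme point. By Choquet's lemma, the slices containing an extreme point form a neighbourhood base at it. So there are $w_i\in\bigcup_mX_m$ such that every $f\in B_{X^*}$ with $f(w_i)=\|w_i\|$ lies in $U_i$.

Take $m$ such that $X_m$ contains all $w_i$ and some contraction $e_0\colon F\to X_m$ is $\eps$-close to the inclusion. Choose $\omega_i\in\Omega_m$ with $w_i(\omega_i)=\|w_i\|$. Every norm-preserving extension of $\omega_i$ lies in $U_i$. Hence the points $\pm\omega_i$ are distinct and $\|\omega_i\circ e_0-v_i|_F\|<2\eps$. The Hahn--Banach theorem and a partition of unity give a continuous map $\theta\colon\Omega_m\to B_{F'^*}$ with
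$$\theta(\pm\omega_i)=\pm v_i,\qquad \|\theta(\omega)|_F-\omega\circ e_0\|<2\eps\quad(\omega\in\Omega_m).$$
Replacing $\theta(\omega)$ by $\frac12(\theta(\omega)-\theta(-\omega))$, we may assume that $\theta$ is odd. Define $e_1\colon F'\to X_m$ by $(e_1y)(\omega)=\theta(\omega)(y)$. Then $(1-\eps)\|y\|\le\|e_1y\|\le\|y\|$, and $e_1|_F$ is $3\eps$-close to the inclusion. The operator $y\mapsto e_1y+\Pi y-e_1\Pi y$ extends the inclusion of $F$ and is within $3\eps\|\Pi\|$ of $e_1$. Since $\eps$ was arbitrary, we are done.
\end{proof}

Fix a Banach space $E\ne0$ of density at most $\kappa$ and a closed subgroup $G\le\Iso(E)$ containing $-\id$. For the moment we allow $\kappa=\omega$. Let $D=\{-1,1\}^{\omega_1}$ if $\kappa$ is uncountable, and let $D$ be a single point if $\kappa=\omega$. Put $\lambda_m=1-\frac1{m+2}$. The ordinal $\kappa+1$ carries the order topology.

A \emph{$G$-compactum} is a symmetric compactum of weight at most $\kappa$ with a jointly continuous action of $G$ in which $-\id$ acts as the involution. For such $K$, the space $C_\sigma(K)$ is a $G$-space on which $-\id$ acts as $-\id$. Every compact invariant subset of its dual that contains $0$ is again a $G$-compactum.

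We construct $G$-compacta $P_m$, $N_m$ and a chain of spaces
$$X_m=C_\sigma(P_m\vee N_m)=Z_m\oplus_\infty Y_m,\qquad Z_m=C_\sigma(P_m),\quad Y_m=C_\sigma(N_m).$$
The sets $P_m$ will consist of marked functionals, and the sets $N_m$ will provide the extension property. Let $P_0$ be the set of odd $1$-Lipschitz functions $E\to\R$, with pointwise convergence and $g\phi=\phi\circ g^{-1}$. Let $N_0=B_{E^*}$, so that $E\subseteq Y_0$.

At stage $m$ we will have a closed invariant relation $Q_m\subseteq P_m^n$, for some $n=n(m)$, which is specified below. Put $\delta_m=2^{-m-5}$ and
$$r_m(p_1,\dots,p_n)=\Bigl(\frac14+4\delta_m\Bigr)p_1+\delta_m\sum_{j=2}^n3^{-j}p_j,\qquad R_m=r_m(Q_m).$$
Since $P_i\subseteq P_m$ for $i\le m$, we may view $R_0,\dots,R_m$ as compact invariant subsets of $\frac12B_{X_m^*}$. Define
\begin{gather*}
L_m=\tfrac14B_{X_m^*}\cup R_0\cup\dots\cup R_m,\qquad
\Delta_m=\{(\zeta,\eta)\in Z_m^*\oplus_1Y_m^*:\lambda_m^{-1}\|\zeta\|+\|\eta\|\le1\},\\
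P_{m+1}=P_m[\kappa+1]\vee L_m,\qquad N_{m+1}=\Delta_m[D].
\end{gather*}
We identify $p\in P_m$ with $(p,0)\in P_{m+1}$, which makes $P_m$ a $\vee$-summand of $P_{m+1}$. To avoid confusion, the point of $P_{m+1}$ corresponding to $l\in L_m$ is denoted by $\hat l$. Embed $X_m$ into $X_{m+1}$ by setting, for $x\in X_m$,
$$x(p,0)=x(p),\qquad x(p,\alpha)=0\ \ (\alpha>0),\qquad x(\hat l)=l(x),\qquad x(\nu,t)=\nu(x),$$
where $p\in P_m$, $l\in L_m$, $\nu\in\Delta_m$ and $t\in D$. This embedding is equivariant. It is isometric because $N_m\subseteq\Delta_m\subseteq B_{X_m^*}$.

It remains to specify the relations $Q_i$. For each $m$ consider the following closed invariant relations on $P_{m+1}$.
\begin{itemize}
\item The relation $O_m=\{((p,\alpha),(p,\beta)):p\in P_m,\ \alpha\le\beta\le\kappa\}$.
\item For each $n\ge1$, the closure $H_{m,n}$ of the set of tuples $((p_1,\alpha+1),\dots,(p_n,\alpha+1))$ such that $\alpha<\kappa$ and $(p_1,\dots,p_n)\in P_m^n\setminus GU_\alpha$. Here $\{U_\alpha:\alpha<\kappa\}$ is a fixed base of $P_m^n$.
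\end{itemize}
By a bookkeeping fixed in advance, each of these relations is used as $Q_i$ for some $i>m$. Any remaining $Q_i$ are empty.

Let $X$ be the completion of $\bigcup_mX_m$. It has density $\kappa$, and the action of $G$ on $E$ extends to a continuous homomorphism $G\to\Iso(X)$. Restriction to $P_k$ defines a contraction $X\to Z_k$ that is the identity on $Z_k$. Through it we regard $Z_k^*$ isometrically as a subspace of $X^*$. In particular, $P=\bigcup_kP_k$ and the sets $R_i$ are subsets of $X^*$. The construction gives
\begin{equation}\label{eq:half}
|p(w)|\le\tfrac12\|w\|\qquad\text{for }w\in X_k,\ p\in P\setminus P_k.
\end{equation}

\begin{observation}\label{obs:gur}
The space $X$ is Gurarij-like.
\end{observation}
\begin{proof}
Let $0\ne f\in B_{X^*}$ and $t\in D$. For large $m$, the point $(\lambda_mf|_{X_m},t)\in N_{m+1}$ is nonzero, so it is an extreme point of $B_{X_{m+1}^*}$. It extends to an extreme point of $B_{X^*}$, and these extensions converge to $f$. Apply Lemma~\ref{lem:crit}.
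\end{proof}

\begin{lemma}\label{lem:closure}
The closure of $P$ in $X^*$ is $\overline P=P\cup\frac14B_{X^*}\cup\bigcup_iR_i$.
\end{lemma}
\begin{proof}
Let $f$ lie in $\frac14B_{X^*}$ or in some $R_i$. For large $m$, the functional $l=f|_{X_m}$ belongs to $L_m$, and $\hat l\in P$ agrees with $f$ on $X_m$. So $f\in\overline P$.

Conversely, let a net $(p_j)$ in $P$ converge to $f\notin P$, where $\|f\|>c>\frac14$. Since each $P_m$ is compact, we may assume that $p_j\in P_{m_j+1}\setminus P_{m_j}$ with $m_j\to\infty$. Choose a unit vector $w\in\bigcup_mX_m$ with $f(w)>c$. Eventually $w\in X_{m_j}$ and $p_j(w)>c$. Then $p_j$ agrees on $X_{m_j}$ with an element of one of the finitely many $R_i$ with $\frac14+5\delta_i>c$. These elements converge to $f$, and the union of those $R_i$ is compact, so it contains $f$.
\end{proof}

\begin{lemma}\label{lem:code}
If $T\in\Iso(X)$ and $T^*P=P$, then $T$ is the action of an element of $G$.
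\end{lemma}
\begin{proof}
Let $h=T^*|_P$. Each coefficient in $r_i$ exceeds twice the sum of the later ones, and distinct points of $P$ are at distance $1$ or $2$. So $r_i$ is injective on $P^{n(i)}$. If $p_1=0$, then $\|r_i(\bar p)\|<\frac14$. Otherwise $\|r_i(\bar p)\|$ lies in $[\frac14+3\delta_i,\frac14+5\delta_i]$, and these intervals are pairwise disjoint subsets of $(\frac14,\frac12)$. By Lemma~\ref{lem:closure}, for $p_1\ne0$ we therefore have
\begin{equation}\label{eq:code}
\bar p\in Q_i\iff r_i(\bar p)\in\overline P.
\end{equation}
As $T^*$ is linear and preserves $\overline P$, both $h$ and $h^{-1}$ preserve every $Q_i$ on tuples of nonzero points.

The relation $O_m$ orders $P_m[\kappa+1]\setminus\{0\}$ as a disjoint union of chains of type $\kappa+1$. Hence $hP_m=P_m$ and $h(p,\alpha)=(hp,\alpha)$ for $p\in P_m$. Let $\bar p\in(P_m\setminus\{0\})^n$. Since $\alpha+1$ is isolated, the tuple $((p_j,\alpha+1))_{j\le n}$ belongs to $H_{m,n}$ exactly when $\bar p\notin GU_\alpha$. Thus $h\bar p\in U_\alpha$ implies $\bar p\in GU_\alpha$, which means that $h\bar p\in\overline{G\bar p}$. The same holds for $h^{-1}$. Consequently there is a net $(g_j)$ in $G$ with $g_j^{-1}p\to hp$ for every $p\in P$.

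We claim that $(g_j)$ converges in $G$. For a unit vector $y\in E$ define $\phi_y\in P_0$ by
$$\phi_y(a)=(1-\|a-y\|)^+-(1-\|a+y\|)^+.$$
Every $\psi\in G\phi_y$, and hence every $\psi\in\overline{G\phi_y}$, satisfies
$$\|a-b\|\le2-\psi(a)-\psi(b)\qquad\text{whenever }\psi(a),\psi(b)>0.$$
This applies to $\psi=h^{-1}\phi_y$, for which $\psi(g_jy)\to(h\psi)(y)=1$. So $(g_jy)$ is Cauchy. Therefore $(g_j)$ converges pointwise to a linear isometric embedding $g\colon E\to E$, and $h\phi=\phi\circ g$ for $\phi\in P_0$. Since $h$ is injective and $B_{E^*}\subseteq P_0$, no nonzero functional vanishes on $g(E)$. Thus $g$ is onto, and $g\in G$ because $G$ is closed.

By continuity of the action, $hp=g^{-1}p$, that is, $p\circ T=p\circ g$, for all $p\in P$. By Lemma~\ref{lem:closure}, $P$ separates the points of $X$. Hence $T=g$.
\end{proof}

Our next task is to recognize $P$ from the geometry of $X$.

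\begin{definition}
A unit vector $x\in X$ is \emph{regular} if for every $y\in X$ there is $z\in X$ such that $f(z)=|f(y)|$ for all $f\in\ext F_x$.
\end{definition}

\begin{lemma}\label{lem:reg}
Every nonzero $p\in P$ belongs to $\ext F_x$ for some regular $x$. In particular, it is an extreme point of $B_{X^*}$.
\end{lemma}
\begin{proof}
Let $p\in P_k$, choose a unit vector $x\in Z_k$ with $x(p)=1$, and put $A=\{q\in P_k:x(q)=1\}$. We show by induction on $m\ge k$ that $A$ is the set of all points of $P_m\vee N_m$ at which $x$ equals $1$. Suppose this holds for $m$, and let $\omega\in P_{m+1}\vee N_{m+1}$ satisfy $x(\omega)=1$. Then $\omega|_{X_m}$ is a probability measure on $A$, hence a norm-one element of $Z_m^*$. Neither $L_m$ nor $\Delta_m$ contains such an element. So $\omega\in P_m$, and then $\omega\in A$.

It follows that for $f\in F_x$ each $f|_{X_m}$, $m\ge k$, is a probability measure on $A$. Since $A\cap-A=\emptyset$, every continuous function on $A$ extends to an element of $Z_k$, so the measure does not depend on $m$. Thus $F_x$ is the set of probability measures on $A$, we have $\ext F_x=A$, and $x$ is regular.
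\end{proof}

We can already treat the separable problem. Following \cite{Gre}, for a linear isometric embedding $e\colon\mathbb G\to\mathbb G$ we let $G_e$ be the group of all $T\in\Iso(\mathbb G)$ such that $eT=T'e$ for some $T'\in\Iso(\mathbb G)$.

\begin{theorem}\label{thm:emb}
There is a linear isometric embedding $e\colon\mathbb G\to\mathbb G$ with $G_e=\{\id,-\id\}$. More generally, every Polish group with a central involution is isomorphic to some $G_e$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:rep}, we may assume that the group is a closed subgroup $G\ni-\id$ of $\Iso(E)$ with $E$ separable. For the first statement take $E=\R$. Carry out the construction with $\kappa=\omega$, so that $X$ is isometric to $\mathbb G$. Put
$$V_0=X\oplus_\infty C_\sigma(\overline P),\qquad V_{m+1}=V_m\oplus_\infty C_\sigma(\lambda_mB_{V_m^*}).$$
Embed $X$ into $V_0$, and $V_m$ into $V_{m+1}$, by sending a vector to the pair consisting of itself and its evaluation function. Let $V$ be the completion of $\bigcup_mV_m$. Each $V_m$ has the form $X\oplus_\infty C_\sigma(K_m)$, and the subspaces $X_m\oplus_\infty C_\sigma(K_m)$ form a chain with dense union in $V$. As in Observation~\ref{obs:gur}, $\ext B_{V^*}$ is dense in $B_{V^*}$. So $V$ is also isometric to $\mathbb G$. The action of $G$ on $X$ extends to $V$.

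Since $\lambda_m<1$, every norm-one functional on $V_m$ has a unique norm-preserving extension to $V_{m+1}$, and hence to $V$. Let $f\in\ext B_{X^*}$. Its norm-preserving extensions to $V_0$ form a compact face of $B_{V_0^*}$. The extreme points of this face are $(f,0)$ and, if $f\in\overline P$, the evaluation at $f$ on the second summand. By Lemmas~\ref{lem:closure} and~\ref{lem:reg}, it follows that $P\setminus\{0\}$ is the set of extreme points of $B_{X^*}$ having more than one norm-preserving extension to $V$. Thus every $T\in\Iso(X)$ that extends to a surjective isometry of $V$ satisfies $T^*P=P$. By Lemma~\ref{lem:code}, it belongs to $G$.
\end{proof}

For uncountable $\kappa$ we shall recognize $P$ without any superspace, by proving the converse of Lemma~\ref{lem:reg}.

\begin{lemma}\label{lem:mass}
If $f\in\ext B_{X^*}\setminus P$, then $\|f|_{Y_m}\|\to1$.
\end{lemma}
\begin{proof}
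Let $\eps>0$, and choose $k$ and a unit vector $w\in X_k$ with $f(w)>1-\eps$. For $m\ge k$, split $f|_{X_m}$ into three parts carried by the summands $P_k$, $(P_m\setminus P_k)\cup\{0\}$ and $N_m$. Let $a_m,b_m,c_m$ be their norms, so that $a_m+b_m+c_m\le1$ and $c_m=\|f|_{Y_m}\|$.

Suppose that $a_m\to a>0$ along a subsequence. A cluster point $f'\in Z_k^*$ of the corresponding first parts satisfies $\|f'\|\le a$ and $\|f-f'\|\le1-a$. As $f$ is extreme, $f=f'/a$. Then $f$ is an extreme point of $B_{Z_k^*}$, so $f\in P_k$, a contradiction. Hence $a_m\to0$.

By \eqref{eq:half}, $1-\eps<a_m+\frac12b_m+c_m\le1-\frac12b_m$. So $b_m<2\eps$, and $\liminf c_m\ge1-2\eps$.
\end{proof}

We need a way of perturbing such functionals. Call an operator $S$ on $X_m$ \emph{admissible} if it is the direct sum of the identity of $Z_m$ and a contraction on $Y_m$. Then $S^*\Delta_m\subseteq\Delta_m$. So we can \emph{lift} $S$ to the admissible operator $S^{(m+1)}$ on $X_{m+1}$ given by
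$$(S^{(m+1)}w)(\nu,t)=w(S^*\nu,t)\qquad\bigl((\nu,t)\in N_{m+1}\bigr).$$
Iterating, we obtain lifts $S^{(n)}$ on $X_n$ for all $n\ge m$, with $S^{(m)}=S$. They need not extend one another, but for $w\in X_n$ the functions $S^{(n+1)}w$ and $S^{(n)}w$ agree on $N_{n+1}$. Fix a free ultrafilter $\mathcal U$ on $\omega$. For $f\in B_{X^*}$ define $f^S\in B_{X^*}$ by
$$f^S(w)=\lim_{n\to\mathcal U}f(S^{(n)}w)\qquad\Bigl(w\in\bigcup_jX_j\Bigr).$$

\begin{lemma}\label{lem:lift}
Let $S$ be admissible on $X_m$, and let $u\in Y_k$, where $k\le m$, and $w\in X_m$ have norm at most $1$. Then
\begin{equation}\label{eq:lift}
\bigl\|u\pm\tfrac14(S^{(n)}w-Sw)\bigr\|\le1\qquad(n\ge m).
\end{equation}
Consequently, for every $f\in B_{X^*}$,
\begin{equation}\label{eq:err}
|f^S(w)-f(Sw)|\le4(1-f(u)).
\end{equation}
\end{lemma}
\begin{proof}
We use induction on $n$, the case $n=m$ being trivial. By \eqref{eq:half}, $|u|\le\frac12$ on $P$. So the function $u\pm\frac14(S^{(n+1)}w-Sw)$ is bounded by $1$ on $P_{n+1}$. On $N_{n+1}$ it agrees with $u\pm\frac14(S^{(n)}w-Sw)$. This proves \eqref{eq:lift}. Applying $f$ and passing to the limit gives \eqref{eq:err}.
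\end{proof}

\begin{lemma}\label{lem:kill}
Let $\kappa$ be uncountable. If $x$ is regular, then $\ext F_x\subseteq P$.
\end{lemma}
\begin{proof}
Suppose that $f\in\ext F_x\setminus P$, and put $\eps=\frac1{20}$. By Lemma~\ref{lem:mass}, there are $k\ge1$ and a unit vector $u\in Y_k$ with $f(u)>1-\eps$.

\smallskip
\emph{Step 1: choosing a coordinate.} Call a family $(S_\xi)_{\xi<\omega_1}$ of admissible operators on $X_m$ \emph{thin} if each vector of $X_m$ is fixed by all but countably many $S_\xi$. By the Stone--Weierstrass theorem, for $w\in Y_{m+1}$ the value $w(\nu,t)$ depends only on the values of $\nu$ at countably many vectors and on countably many coordinates of $t$. It follows that the lifts of a thin family form a thin family.

Let $S_\xi^\pm$ be the admissible operator on $X_k$ given on $N_k$ by $(S^\pm_\xi w)(\nu,t)=w(\nu,t^\pm)$, where $t^\pm$ is $t$ with its $\xi$-th coordinate set to $\pm1$. For $m\ge k$ put
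$$A_{\xi,m}=\tfrac12\bigl((S_\xi^+)^{(m)}+(S_\xi^-)^{(m)}\bigr).$$
These operators and their lifts form countably many thin families. Choose $x_j\in\bigcup_nX_n$ with $x_j\to x$. Then choose $\xi$ such that the $\xi$-th member of each of these families fixes $u$ and every $x_j$ in its domain. We now drop $\xi$ from the notation. By this choice, the functionals
$$f^\pm=f^{S^\pm},\qquad f_m=f^{A_m}\quad(m\ge k)$$
agree with $f$ at every $x_j$, so they belong to $F_x$.

Define $y\in Y_k$ by $y(\nu,t)=t_\xi\,u(\nu,t)$. Then $\|y\|=1$ and $S^\pm y=\pm u$. As $x$ is regular, there is $z\in X$ with $\varphi(z)=|\varphi(y)|$ for all $\varphi\in\ext F_x$.

\smallskip
\emph{Step 2: a lower bound for $f_m(z)$.} By the Krein--Milman theorem, $z\ge\pm y$ on $F_x$. So \eqref{eq:err} gives
$$f^\pm(z)\ge f^\pm(\pm y)\ge f(u)-4\eps\ge1-5\eps.$$
Let $w\in\bigcup_nX_n$ have norm at most $1$. For large $m$, applying \eqref{eq:err} with unit vectors of $Y_m$ in place of $u$ gives
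$$|f_m(w)-f(A_mw)|\le4(1-\|f|_{Y_m}\|).$$
The right-hand side tends to $0$ by Lemma~\ref{lem:mass}, and $f(A_mw)\to\frac12(f^+(w)+f^-(w))$ along $\mathcal U$. Hence $f_m\to\frac12(f^++f^-)$ along $\mathcal U$, and
\begin{equation}\label{eq:low}
\lim_{m\to\mathcal U}f_m(z)\ge1-5\eps.
\end{equation}

\smallskip
\emph{Step 3: an upper bound for $f_m(z)$.} Fix $m\ge k$ and define $v\in Y_{m+1}$ by
$$v(\nu,t)=\nu(u)\bigl(1-|\nu(y)|\bigr).$$
Then $\|v\pm y\|\le1$. So $v+z\le1$ on $\ext F_x$, and hence on $F_x$.

Let $v'=A_m^{(m+1)}v\in Y_{m+1}$. Since $A_mu=u$, we have $v'(\nu,t)=\nu(u)(1-|\nu(A_my)|)$. Since $S^+y+S^-y=0$, averaging \eqref{eq:lift} for $S^+$ and $S^-$ gives $\|u\pm\frac14A_my\|\le1$. That is, $|\nu(A_my)|\le4(1-|\nu(u)|)$ for $\nu\in B_{X_m^*}$. Thus $|u-v'|\le4(1-|u|)$ on $N_{m+1}$. The same inequality holds on $P_{m+1}$, where $v'=0$ and $|u|\le\frac12$. Therefore $\|u+\frac14(u-v')\|\le1$, and $f(v')\ge f(u)-4\eps\ge1-5\eps$.

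By \eqref{eq:err} for the operator $A_m^{(m+1)}$, we get $f_m(v)\ge1-9\eps$. Hence $f_m(z)\le9\eps$ for every $m\ge k$. As $9\eps<1-5\eps$, this contradicts \eqref{eq:low}.
\end{proof}

\begin{theorem}\label{thm:G}
Let $\kappa$ be uncountable, let $E\ne0$ be a Banach space of density at most $\kappa$, and let $G$ be a closed subgroup of $\Iso(E)$ containing $-\id$. There is a Gurarij-like space $X\supseteq E$ of density $\kappa$ such that every isometry of $X$ maps $E$ onto itself, and restriction to $E$ is an isomorphism of topological groups from $\Iso(X)$ onto $G$.
\end{theorem}
\begin{proof}
Take $X$ as above. It is Gurarij-like by Observation~\ref{obs:gur}. By Lemmas~\ref{lem:reg} and~\ref{lem:kill},
\begin{equation}\label{eq:P}
P\setminus\{0\}=\bigcup\{\ext F_x:x\text{ is regular}\}.
\end{equation}
The right-hand side is defined from the Banach space $X$ alone, so $T^*P=P$ for every $T\in\Iso(X)$. By Lemma~\ref{lem:code}, the continuous homomorphism $G\to\Iso(X)$ is onto. Its inverse is restriction to $E$, which is continuous.
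\end{proof}

Together with Lemma~\ref{lem:rep}, this gives the following.

\begin{corollary}
Let $\kappa$ be uncountable. A topological group is isomorphic to the isometry group of a Gurarij-like space of density $\kappa$ if and only if it is \Rai\ complete, has weight at most $\kappa$ and has a central involution. The space can be chosen to contain any given Banach space of density at most $\kappa$. In particular, every such Banach space embeds linearly and isometrically into a rigid Gurarij-like space of density $\kappa$.
\end{corollary}

\section{Final remarks}

In both Theorem~\ref{thm:U} and Theorem~\ref{thm:G} there are $2^\kappa$ pairwise non-isometric choices of $X$, which is the largest possible number. To see this, fix $J\subseteq\kappa$. In the metric case, change the distance between $(\alpha,0)$ and $(\alpha,1)$ in $\Gamma_0$ to a fifth value from the same interval whenever $\alpha\in J$. The space $\Gamma_0$ stays rigid and determines $J$, and the proof of Lemma~\ref{lem:fix} recovers it from $X$. In the Banach case, add to the list of relations the closure of $\{(p,\alpha+1):p\in P_0,\ \alpha\in J\}$, with a bookkeeping independent of $J$. By \eqref{eq:P} and \eqref{eq:code}, the space $X$ determines this set together with $O_0$, and so it determines $J$.

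Our results also settle the universality issue raised in \cite{Gre}. For uncountable $\kappa$, if some metric space of density $\kappa$ is isometrically universal for that density, then so is some rigid Urysohn-like space of density $\kappa$. The same holds for Banach spaces and rigid Gurarij-like spaces.

Finally, a Banach space is \emph{strong Gurarij} if the extension property holds with $\eps=0$; see \cite{GaKu}. Our construction uses the error $\eps$ in an essential way: the inequality $\lambda_m<1$ is what protects the marked faces in Lemma~\ref{lem:reg}. We therefore leave the following open.

\begin{question}
Does every Banach space embed isometrically into a rigid strong Gurarij space?
\end{question}

\end{document}
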